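\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\ICOD}{\mathrm{ICOD}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\brak}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Chains and antichains of support expansion \cstar-algebras}
\author{Claude}
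\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braga, Eisner, and Sherman proved that the support expansion
\cstar-algebras on $L^2(\R)$, ordered by inclusion, admit uncountable
ascending chains, descending chains, and antichains. We obtain all three
statements from one short and explicit construction, based on dilations of
intervals. It shows more: a poset embeds into the poset of these algebras if
and only if it embeds into the power set of $\R$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{SectionIntro}

A support expansion \cstar-algebra is built from the operators on an $L^2$
space which enlarge the supports of vectors no faster than a given family of
functions allows. These algebras were introduced by B. M. Braga, J. Eisner,
and D. Sherman in \cite{BES}, following Eisner's dissertation \cite{Eisner};
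see \cite{BESQuantum} for their place in the theory of uniform Roe algebras.
There are only four of them on $\ell^2$, whereas the main theorem of
\cite{BES} says that on $L^2(\R)$ they form a poset which is uncountably
tall, deep, and wide. The purpose of this note is to give a short proof of
that theorem, starting from the definitions.

The idea is to stretch a sequence of tiny intervals by factors which grow
very quickly. Each stretching is then much stronger, at its own scale, than
all the others combined, and a bounded number of additions and compositions
cannot close the gap. So the scales can be switched on and off independently,
and chains and antichains of algebras come from chains and antichains of sets.

Let us recall the definitions. Write $\mu$ for Lebesgue measure on $\R$, and
$\supp(\xi)$ for the set where $\xi\in L^2(\R)$ does not vanish, determined
modulo null sets. By a \emph{constraint} we mean a nondecreasing function
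$f\colon[0,\infty]\to[0,\infty]$. An operator $a\in\cB(L^2(\R))$ is
\emph{controlled by $f$} if
\[
\mu(\supp(a\xi))\leq f(\mu(\supp(\xi))),\qquad\forall\xi\in L^2(\R).
\]
For a nonempty family $\cF$ of constraints closed under addition and
composition, the associated \emph{support expansion \cstar-algebra} is
\[
C_\cF=\overline{\big\{a\in\cB(L^2(\R)) : \text{some }f\in\cF
\text{ controls both }a\text{ and }a^*\big\}}^{\|\cdot\|}.
\]
As in \cite{BES}, $\mathbb P$ is the set of all these algebras ordered by
inclusion, and $\brak{\cG}$ is the closure of a family $\cG$ of constraints
under addition and composition.

Here is the theorem in question, \cite[Theorem 8.1]{BES}. Ascending and
descending chains are meant in the strong sense: they are strictly monotone
families indexed by an ordinal.

\begin{theoremi}[Braga--Eisner--Sherman; proved below as Corollary
\ref{CorMain}]\label{ThmMainIntro}
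The poset $\mathbb P$ contains
\begin{enumerate}
\item uncountable ascending chains,
\item uncountable descending chains, and
\item uncountable antichains.
\end{enumerate}
\end{theoremi}

We deduce it from a description of all the subposets of $\mathbb P$. An
\emph{embedding} of posets is a map which preserves and reflects the order,
and $\cP(X)$ is the power set of $X$ ordered by inclusion.

\begin{theoremi}[Proved below as Theorem \ref{ThmEmbedding}]
\label{ThmEmbeddingIntro}
Each of the posets $\cP(\R)$ and $\mathbb P$ embeds into the other.
\end{theoremi}

The only earlier proof of Theorem \ref{ThmMainIntro} known to us is that of
\cite{BES,Eisner}. It first develops a structure theory for constraints,
leading to a criterion for inclusion between the algebras
\cite[Sections 4--6]{BES}. It then makes three constructions
\cite[Section 8]{BES}: a transfinite iteration of functions for ascending
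chains, the transform $f\mapsto x/f(x)$ for descending chains, and a
piecewise linear diagonalization together with Zorn's lemma for antichains.
We need neither the criterion nor these constructions. Sections
\ref{SectionLemmas} and \ref{SectionOrder} contain our entire proof. The
examples in \cite{BES} have the additional feature that each algebra is
generated by one constraint, and Section \ref{SectionSingle} recovers this
as well.

Several ingredients are borrowed, although we prove everything we use. Our
operators are piecewise linear relatives of the weighted composition
operators in \cite[Proposition 4.8]{BES}. Bounding a distance from below by
means of a vector with flat image, as in Lemma \ref{LemmaDistance}, is the
method of \cite[Proposition 6.2]{BES}; a discrete precursor is
\cite[Proposition 2.1]{Manuilov}. The passage from an almost disjoint family
to a copy of $\cP(\R)$ follows the way W. B. Johnson and G. Schechtman
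\cite{JS} count closed ideals of operators on $L_p$; see
\cite[Section 2]{FSZ} for a formulation with block diagonal operators.
Coding sets of integers by widely separated scales is also a familiar device
in the study of Borel equivalence relations \cite{LV,Yin}. What we add is the
choice of the constraints $f_A$ below, and a growth condition which tells
them apart and survives composition.

Throughout, $\N=\{1,2,\dots\}$ and $\fc$ is the cardinality of $\R$.

\section{Three lemmas about dilations and constraints}\label{SectionLemmas}

Put $k_n=2^{(n+1)!}$ for $n\geq0$, so that $k_n=k_{n-1}^{\,n+1}$ for
$n\in\N$. These numbers are distinct powers of $2$. Comparison with geometric
series therefore gives, for every $n\in\N$,
\begin{equation}\label{EqSums}
1+\sum_{m=1}^{n-1}k_m\leq 2k_{n-1}\leq k_{n-1}^2
\qquad\text{and}\qquad
\sum_{m>n}k_m^{-1}\leq 2k_{n+1}^{-1}\leq k_n^{-2}.
\end{equation}

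The intervals $I_n=(k_n^{-2},2k_n^{-2})$ are pairwise disjoint, and so are
their dilates $J_n=k_nI_n=(k_n^{-1},2k_n^{-1})$. To each $A\subseteq\N$ we
attach an operator and a constraint:
\[
(v_A\xi)(t)=\sum_{n\in A}k_n^{-1/2}\,\xi(t/k_n)\,\chi_{J_n}(t)
\qquad\text{and}\qquad
f_A(x)=\sum_{n\in A}\min\{k_nx,\,k_n^{-1}\}.
\]
Thus $v_A$ is the partial isometry on $L^2(\R)$ which carries $L^2(I_n)$
unitarily onto $L^2(J_n)$ by dilation for each $n\in A$, and vanishes on the
orthogonal complement of these spaces $L^2(I_n)$. Its adjoint performs the
inverse dilations.

\begin{lemma}\label{LemmaControl}
For every $A\subseteq\N$, both $v_A$ and $v_A^*$ are controlled by $f_A$.
\end{lemma}

\begin{proof}
If $E=\supp(\xi)$, then
\[
\supp(v_A\xi)=\bigcup_{n\in A}(k_nE\cap J_n)
\qquad\text{and}\qquad
\supp(v_A^*\xi)=\bigcup_{n\in A}(k_n^{-1}E\cap I_n).
\]
In either union, the $n$th set has measure at most
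$\min\{k_n\mu(E),k_n^{-1}\}$.
\end{proof}

For $n\in A$, the operator $v_A$ stretches a set of measure $k_n^{-2}$ by the
factor $k_n$. We contrast this with constraints which only permit a fixed
power of $k_{n-1}$.

\begin{definition}\label{DefTame}
Let $D\subseteq\N$ be infinite. A constraint $g$ is \emph{tame along $D$} if
there is an exponent $N\in\N$ such that, for all but finitely many $n\in D$,
\[
g(x)\leq k_{n-1}^N\,x,\qquad\forall x\geq k_n^{-2}.
\]
\end{definition}

\begin{lemma}\label{LemmaTame}
Let $D\subseteq\N$ be infinite.
\begin{enumerate}
\item If $A\subseteq\N$ and $A\cap D$ is finite, then $f_A$ is tame along $D$.
\item If $g$ and $h$ are tame along $D$, then so are $g+h$ and $g\circ h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): All but finitely many $n\in D$ lie outside $A$. For such $n$ and for
$x\geq k_n^{-2}$, \eqref{EqSums} gives
\[
f_A(x)\leq\sum_{m=1}^{n-1}k_mx+\sum_{m>n}k_m^{-1}
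\leq\sum_{m=1}^{n-1}k_mx+x\leq k_{n-1}^2\,x.
\]

(2): Let $N$ and $M$ be exponents for $g$ and $h$. Take $n\in D$ large and
$x\geq k_n^{-2}$, and write $k=k_{n-1}\geq2$. Since also
$k^Mx\geq k_n^{-2}$, we have
\[
g(x)+h(x)\leq(k^N+k^M)x\leq k^{N+M}x
\qquad\text{and}\qquad
g(h(x))\leq g(k^Mx)\leq k^{N+M}x.\qedhere
\]
\end{proof}

\begin{lemma}\label{LemmaDistance}
Let $D\subseteq A\subseteq\N$ with $D$ infinite. If $b\in\cB(L^2(\R))$ is
controlled by a constraint which is tame along $D$, then $\|v_A-b\|\geq1$.
Hence $v_A\notin C_\cF$ whenever every member of $\cF$ is tame along $D$.
\end{lemma}

\begin{proof}
Let $N$ be an exponent for the constraint, and let $n\in D$ be large. The
unit vector $\xi_n=k_n\chi_{I_n}$ has support of measure $k_n^{-2}$, so
$b\xi_n$ vanishes off a set of measure at most $k_{n-1}^Nk_n^{-2}$. On the
other hand, $v_A\xi_n=k_n^{1/2}\chi_{J_n}$. Integrating over
$J_n\setminus\supp(b\xi_n)$, we get
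\[
\|v_A-b\|^2\geq\|v_A\xi_n-b\xi_n\|^2
\geq k_n\big(k_n^{-1}-k_{n-1}^Nk_n^{-2}\big)=1-k_{n-1}^{\,N-n-1}.
\]
The right-hand side tends to $1$ as $n\to\infty$ in $D$.
\end{proof}

\section{The subposets of $\mathbb P$}\label{SectionOrder}

We can now prove the two theorems of the introduction.

\begin{theorem}[Theorem \ref{ThmEmbeddingIntro} in Section
\ref{SectionIntro}]\label{ThmEmbedding}
Each of the posets $\cP(\R)$ and $\mathbb P$ embeds into the other.
\end{theorem}

\begin{proof}
We may replace $\R$ by the equinumerous set $[1,2)$. Consider the classical
almost disjoint family of infinite sets
\[
A_r=\{\lfloor2^jr\rfloor : j\in\N\},\qquad r\in[1,2).
\]
To see that $A_r\cap A_s$ is finite for $r\neq s$, note that
$\lfloor2^jr\rfloor\in[2^j,2^{j+1})$, so that
$\lfloor2^jr\rfloor=\lfloor2^is\rfloor$ forces $i=j$ and $|r-s|<2^{-j}$.

For $S\subseteq[1,2)$ put
\[
\cF_S=\big\langle\{f_\emptyset\}\cup\{f_{A_s} : s\in S\}\big\rangle;
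\]
the zero function $f_\emptyset$ is there only to keep the family nonempty.
If $S\subseteq T$, then $\cF_S\subseteq\cF_T$ and so
$C_{\cF_S}\subseteq C_{\cF_T}$. If $S\nsubseteq T$, choose
$r\in S\setminus T$. Then $v_{A_r}\in C_{\cF_S}$ by Lemma
\ref{LemmaControl}. Every member of $\cF_T$ is tame along $A_r$ by Lemma
\ref{LemmaTame}, so $v_{A_r}\notin C_{\cF_T}$ by Lemma \ref{LemmaDistance}.
Thus $S\mapsto C_{\cF_S}$ is an embedding.

In the other direction, $\mathbb P$ is a subposet of the power set of
$\cB(L^2(\R))$. The set $\cB(L^2(\R))$ has cardinality $\fc$, because an
operator is determined by its matrix in a countable orthonormal basis.
\end{proof}

\begin{corollary}[Theorem \ref{ThmMainIntro} in Section
\ref{SectionIntro}]\label{CorMain}
Let $\gamma$ be an ordinal of cardinality at most $\fc$, for instance
$\gamma=\omega_1$. Then $\mathbb P$ contains
\begin{enumerate}
\item an ascending chain of length $\gamma$,
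\item a descending chain of length $\gamma$, and
\item an antichain of cardinality $2^\fc$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{ThmEmbedding}, $\cP(X)$ embeds into $\mathbb P$ whenever
$|X|\leq\fc$. For (1), take $X=\gamma$ and the sets
$\{\beta : \beta<\alpha\}$ with $\alpha<\gamma$. For (2), take their
complements. For (3), take $X=\R\times\{0,1\}$ and the graphs of all
functions $\R\to\{0,1\}$.
\end{proof}

\begin{remark}
These sizes cannot be improved, since $\mathbb P$ embeds into $\cP(\R)$.
Indeed, $\cP(\R)$ has only $2^\fc$ elements. Moreover, the successive
differences along an ascending or descending chain in $\cP(\R)$ are nonempty
and pairwise disjoint, so such a chain has at most $\fc$ terms.
\end{remark}

\section{Singly generated elements of $\mathbb P$}\label{SectionSingle}

The same three lemmas determine the order among the algebras generated by
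one of the constraints $f_A$: it is inclusion modulo finite sets.

\begin{proposition}\label{PropSingle}
For infinite $A,B\subseteq\N$, we have
$C_{\brak{f_A}}\subseteq C_{\brak{f_B}}$ if and only if $A\setminus B$ is
finite.
\end{proposition}

\begin{proof}
If $D=A\setminus B$ is infinite, then every member of $\brak{f_B}$ is tame
along $D$ by Lemma \ref{LemmaTame}. Lemmas \ref{LemmaControl} and
\ref{LemmaDistance} give $v_A\in C_{\brak{f_A}}\setminus C_{\brak{f_B}}$.

Suppose that $A\setminus B$ is finite, and fix $m\in B$. For each $n$ we have
$f_{\{n\}}\leq k_nk_mf_{\{m\}}\leq k_nk_mf_B$. Hence $f_A\leq Kf_B$ for some
$K\in\N$, and $Kf_B\in\brak{f_B}$. By monotonicity, the constraints dominated
by a member of $\brak{f_B}$ form a family closed under addition and
composition. This family therefore contains $\brak{f_A}$, and the inclusion
follows.
\end{proof}

\begin{corollary}\label{CorSingle}
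Among the algebras $C_{\brak{f_A}}$ there are ascending and descending chains
of length $\omega_1$ and an antichain of cardinality $\fc$.
\end{corollary}

\begin{proof}
By Proposition \ref{PropSingle}, the sets $A_r$ from the proof of Theorem
\ref{ThmEmbedding} give the antichain. For the chains, we recall the standard
construction of infinite sets $(B_\alpha)_{\alpha<\omega_1}$ such that
$B_\beta\setminus B_\alpha$ is finite and $B_\alpha\setminus B_\beta$ is
infinite whenever $\alpha<\beta$. Let $B_0$ be the set of even numbers. At a
stage $0<\beta<\omega_1$, list the earlier sets as $E_1,E_2,\dots$, with
repetitions allowed. Each $E_1\cap\dots\cap E_j$ is infinite, as it contains
all but finitely many elements of whichever of these sets was constructed
last. Choose $n_1<n_2<\cdots$ with $n_j\in E_1\cap\dots\cap E_j$, and let
$B_\beta=\{n_2,n_4,\dots\}$. By Proposition \ref{PropSingle}, the sets
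$B_\alpha$ give a descending chain, and the infinite sets
$\N\setminus B_\alpha$ give an ascending one.
\end{proof}

\begin{remark}
We finish by locating our examples in $\mathbb P$. Each $f_A$ is a uniformly
convergent sum, and is bounded, concave, continuous, and zero at $0$. These
properties pass to sums and compositions of constraints. In the notation of
\cite{BES}, all the algebras constructed above therefore lie below
$C_{\ICOD_{0\cap\mathrm{bdd}}}$, and hence below $C_{\ICOD_0}$. So we also
recover the locations stated in \cite[Corollaries 8.3, 8.5, and 8.10]{BES}.
Since the identity function is tame along every infinite set, the proofs work
equally well with $x+f_A(x)$ in place of $f_A(x)$. This produces unital
examples, lying between $C_{\brak{x}}$ and $C_{\ICOD_0}$.
\end{remark}

\end{document}
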